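# Every Equilibrium Approaches the Prosumer Social Optimum: A Sharp Uncertainty Threshold for Energy Sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efficiency guarantees for energy sharing usually rest on one-parameter bids and complete information. This paper removes both restrictions. Prosumers submit arbitrary demand curves for $d$ commodities, the market clears at locational marginal prices, and private information may be correlated in any way. Let $\varepsilon$ be the size of the largest prosumer divided by the scale $\sigma$ of a Laplace-like forecast error in non-strategic supply. If $\varepsilon<1$, every equilibrium, even a coarse correlated one, has at least the welfare that a central operator would attain with the error enlarged by the factor $1+42\varepsilon/(1-\varepsilon)$. The total welfare loss is $O(d/\sigma)$, whatever the number $I$ of prosumers. With elastic demand it is $O(d/I)$, which gives a price of anarchy of $1-O(1/I^2)$. The threshold is sharp. For Laplace errors with $\varepsilon>1$, the worst loss is $\Theta(I)$ over coarse correlated equilibria and $I^{1-1/\varepsilon+o(1)}$ over Bayes–Nash equilibria. Extensions cover Gaussian errors, nonconvex devices, indivisible goods and learning.

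**Index Terms:** Energy sharing, price of anarchy, supply function bidding, private information, renewable uncertainty.

## Nomenclature

*A. Indices, Sets, and Functions*

- $i$, $Q_i$: Index of a prosumer and its set of feasible trades.
- $v_i$, $g_i$: Net utility of prosumer $i$ and its best payoff at a given price.
- $c$, $W$: Operator's cost and optimal social welfare.

*B. Parameters*

- $I$, $d$: Numbers of prosumers and commodities.
- $\bar q$, $\bar\lambda$: Largest individual trade and price cap.
- $\sigma$, $\varepsilon$: Scale of the forecast error, and $\varepsilon=\bar q/\sigma$.

*C. Variables*

- $b_i$, $q_i$, $\pi_i$: Bid, net purchase and payoff of prosumer $i$.
- $\xi$, $\lambda$: Non-strategic net supply and market price.

## I. Introduction

Rooftop solar, batteries and controllable loads have made many households both buyers and sellers of electricity. Energy sharing markets let these prosumers trade at common prices. A prosumer can move those prices by misreporting, and the basic question is how much welfare this destroys.

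Chen, Zhao, Low and Mei [1] proved that one such market has price of anarchy (PoA) $1-O(1/I)$. They study pure equilibria under complete information, with one bus and one period. They name storage, renewable uncertainty and bounded rationality as future work. Research on the general question falls into three groups.

*Restricted bids.* In [1], a prosumer chooses only the intercept of a demand curve whose slope is prescribed. Reference [2] adds network constraints and a price regulation rule for quadratic costs. Other one-parameter families are analyzed in [3], [4]. These guarantees concern pure equilibria under complete information.

*Unrestricted bids, one commodity.* With whole curves as bids, equilibria can be far from competitive however many traders there are [5]. Klemperer and Meyer [6] showed that uncertainty narrows the set of equilibria. The relative loss is $O(1/I^2)$ for single-unit traders with independent values [7], and in a linear equilibrium of a Gaussian model [8]. Cripps and Swinkels [9] obtained $O(1/I^{2-\alpha})$, for every $\alpha>0$, in all nontrivial equilibria of multi-unit double auctions with weakly dependent values.

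*Unrestricted bids, several commodities.* Following Swinkels [10], Feldman *et al.* [11] and Cole and Tao [12] used noise to bound all equilibria. Reference [11] obtains PoA $1-O(1/\sqrt I)$ for simultaneous auctions with random participation. Reference [12] is closest to this paper. It treats Walrasian auctions of indivisible gross substitutes with supply uncertainty of scale $\sigma$, and proves PoA $1-O(\log\sigma/\sigma)$. These arguments charge every trader for its price impact, so the resulting bound on total loss grows in proportion to $I$.

### Contributions

1) **Impact.** We show that the ordinary market, with unrestricted bids and locational marginal prices, is nearly optimal in every equilibrium once the forecast error exceeds the size of one prosumer. The whole market then loses no more, up to a constant, than $d$ strategic sellers can lose on their own. This removes the factor $I$ from the bound on total loss. The result allows convex network constraints, storage, complementarities and arbitrarily correlated private values. For gross substitutes auctions with binomial supply, capped bids and lowest Walrasian prices, it improves the PoA $1-O(\log I/\sqrt I)$ of [12] to $1-O(\sqrt{\log I}/I^{3/2})$.

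2) **Technical content.** (i) *Equilibrium.* We bound each prosumer's lost profit by the covariance between its own trade and the price. These covariances add up to at most that of the forecast error, which does not depend on $I$. (ii) *Threshold.* We locate the critical amount of uncertainty exactly (Table I). (iii) *Learning.* The bounds hold whenever prosumers do about as well as they would by bidding truthfully.

**Table I.** Worst total loss as $I\to\infty$, for Laplace errors of fixed scale.

| Equilibrium | $\varepsilon<1$ | $\varepsilon=1$ | $\varepsilon>1$ |
|---|---|---|---|
| Bayes–Nash or correlated | $\Theta(1)$ | $O(\log I)$ | $I^{1-1/\varepsilon+o(1)}$ |
| Coarse correlated | $\Theta(1)$ | not determined | $\Theta(I)$ |

### Comparison with Relevant Concepts

**Smoothness.** Like [11] and [12], we use the smoothness method [13]. Our deviations need no knowledge of other players, which is the known route to correlated values [14]. Proposition 1 has the form of the bicriteria bound for selfish routing [15]. Our condition on the shape of the noise is stronger than that of [12], and [7], [9] need no outside noise.

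**Objective perturbation.** The market price minimizes a convex function with a random linear term. The density comparison in Lemma 1 adapts an argument from private learning [16]; see also [17].

**Notation.** $\|\cdot\|$ is the $\ell_1$ norm, $\Lambda=[-\bar\lambda,\bar\lambda]^d$, and $z^+=\max\{z,0\}$. The letter $C$ denotes absolute constants. All strategies and selections are measurable.

## II. Mathematical Formulation

### A. Problem Description

A commodity is energy at one bus in one period. Prosumer $i$ buys a net vector $q_i\in Q_i\subset\mathbb R^d$ and obtains net utility $v_i(q_i)$. Non-strategic sources and loads inject a random net vector $\xi$. The operator delivers the remainder $z=\sum_iq_i-\xi$ at cost $c(z)$. Social welfare and its optimum are
$$\mathrm{SW}=\sum_iv_i(q_i)-c\Big(\sum_iq_i-\xi\Big),\qquad W(\xi)=\max_{q_i\in Q_i,\ \forall i}\mathrm{SW}.\tag{1}$$

The *state* $\omega$ lists all $Q_i$ and $v_i$, the function $c$, all private signals and all submitted bids. Its distribution is arbitrary. The forecast is $\hat\xi=\mathbb E[\xi\mid\omega]$. We assume:

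**A1:** Each $Q_i$ is a nonempty compact convex subset of $\{\|q\|\le\bar q\}$. Each $v_i$ is concave and upper semicontinuous, with $|v_i|\le\bar\lambda\bar q$ on $Q_i$. The cost $c$ is convex, $c(0)=0$, and $|c(z)-c(z')|\le\bar\lambda\|z-z'\|$.

**A2:** $\mathbb E\|\xi\|<\infty$, and given $\omega$ the vector $\xi$ has a density $\rho$ with
$$\rho(y)\le e^{\|y-y'\|/\sigma}\rho(y')\quad\text{for all }y,y'.\tag{2}$$

Put $g_i(\lambda)=\max_{q\in Q_i}\{v_i(q)-\lambda\cdot q\}$ and $c^*(\lambda)=\sup_z\{\lambda\cdot z-c(z)\}$. The function $c^*$ is infinite outside $\Lambda$. Convex duality gives
$$W(\xi)=\min_\lambda\{G(\lambda)+\lambda\cdot\xi\},\qquad G=c^*+\sum_ig_i.\tag{3}$$
A minimizer $\lambda^*$ is a competitive price.

### B. Discussion of the Assumptions

(1) **Prosumers.** Those of [1] have $d=1$, and $v_i(q)$ is the largest utility minus production cost at net purchase $q$. Storage and ramping limits enter through $Q_i$. No differentiability or strict concavity is needed.

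(2) **Network.** If $\mathcal N\ni0$ is a closed convex set of feasible nodal withdrawals, take $c(z)=\bar\lambda\min_{z'\in\mathcal N}\|z-z'\|$. Any shortfall or excess is then handled by backup generation or curtailment at the price cap. Grid tariffs can also be included in $c$.

(3) **Uncertainty.** Independent Laplace or logistic errors of scale at least $\sigma$ satisfy (2). Observed wind forecast errors have heavier tails than normal ones [18], and normal errors are treated in Section III-C. Some uncertainty is necessary. Suppose $\xi=0$, $c(z)=\bar\lambda\|z\|$, $0\in Q_i$, and marginal utilities lie within the cap. Then it is a Nash equilibrium for everyone to refuse all trade.

Section III states the equilibrium bounds, Section IV treats learning, and Section V shows that the bounds are tight.

## III. Energy Sharing Game

### A. Basic Settings

Each prosumer knows its own $Q_i$ and $v_i$. Before $\xi$ is realized, it submits a proper, upper semicontinuous, concave bid $b_i$ with domain in $Q_i$. Write $h_i(\lambda)=\max_q\{b_i(q)-\lambda\cdot q\}$. The platform observes $\xi$ and solves (1) and (3) with bids in place of utilities. Thus $\lambda$ minimizes $c^*(\lambda)+\sum_ih_i(\lambda)+\lambda\cdot\xi$, and
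$$q_i\in\arg\max_q\{b_i(q)-\lambda\cdot q\},\qquad\lambda\in\partial c(z).\tag{4}$$
Ties may be broken by any rule. The payoff of prosumer $i$ is $\pi_i=v_i(q_i)-\lambda\cdot q_i$.

**Definition 1.** The distribution of $\omega$ is a *correlated equilibrium* if no prosumer gains in expectation by replacing its bid with a function of $(Q_i,v_i,b_i)$. It is a *coarse equilibrium* if this holds for functions of $(Q_i,v_i)$.

Every pure or mixed Bayes–Nash equilibrium, under any system of signals, is a correlated equilibrium and hence a coarse one. For arbitrary bidding behavior, define the total regret against truthful bidding by
$$\eta=\sum_i\mathbb E[\pi_i(v_i,b_{-i})-\pi_i(b)].$$
In every coarse equilibrium, $\eta\le0$.

**Definition 2.** The *welfare loss* is $L=\mathbb E[W(\xi)-\mathrm{SW}]$. When $\mathbb EW>0$, the *PoA* is the infimum of $1-L/\mathbb EW$ over equilibria.

As in [1], our statements about PoA assume that optimal welfare is at least proportional to $I$. The bounds on $L$ need no such assumption.

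We will bound the *lost opportunity* $R=\sum_i\mathbb E[g_i(\lambda)-\pi_i]$. By (4), $c^*(\lambda)=\lambda\cdot z-c(z)$. Hence
$$R=\mathbb E[G(\lambda)+\lambda\cdot\xi-\mathrm{SW}]=L+\mathbb E[G(\lambda)+\lambda\cdot\xi-W(\xi)].\tag{5}$$
Both terms on the right are nonnegative, so $R$ controls both the welfare loss and the price error. Finally, put
$$\Gamma=-\mathbb E[(\xi-\hat\xi)\cdot\lambda].$$

### B. Properties of the Equilibria

**Proposition 1** (Strategic behavior costs less than extra uncertainty). Suppose A1 and A2 hold with $\varepsilon<1$, and put $K=42\varepsilon/(1-\varepsilon)$. For any bidding behavior,
$$R\le K\Gamma+\frac{6\eta}{1-\varepsilon}.\tag{6}$$
In every coarse equilibrium,
$$\mathbb E[\mathrm{SW}]\ \ge\ \mathbb E\,W\big(\hat\xi+(1+K)(\xi-\hat\xi)\big).\tag{7}$$

The proof is in Appendices A and B. The factor $K$ does not depend on $I$, $d$, the price cap or the utilities.

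**Remark:** In equilibrium, (6) gives $L\le K\Gamma$. If $\hat\xi$ is the public forecast, $\Gamma$ can be estimated from prices and forecast errors alone. A regulator can thus bound the loss from market power without knowing any prosumer's costs.

For the fastest rate we use an elasticity condition.

**A3:** With probability at least $1-\delta$,
$$G(\lambda')+\lambda'\cdot\xi-W(\xi)\ge\tfrac S2\|\lambda'-\lambda^*\|_2^2\quad\text{for all }\lambda'.$$

For example, let $d=1$, and let aggregate demand fall at rate at least $\kappa I$ at prices within distance $r_0$ of $\lambda^*$. Convexity then gives the inequality with $S=\kappa I\min\{1,r_0/(2\bar\lambda)\}$. For the prosumers of [1], such a $\kappa$ exists when a fixed fraction of devices is strictly within its capacity limits at each of those prices.

**Proposition 2** (Rates). Suppose A1 and A2 hold with $\varepsilon<1$. For any bidding behavior,
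$$L\le R\le\frac{C}{(1-\varepsilon)^2}\,\frac{d\bar\lambda\bar q^2}{\sigma}+\frac{12\eta}{1-\varepsilon}.\tag{8}$$
If A3 also holds, then
$$L\le R\le\frac{Cd}{(1-\varepsilon)^4}\Big(\frac{\bar q^2}S+\bar\lambda\bar q\sqrt\delta\Big)+\frac{24\eta}{1-\varepsilon}.\tag{9}$$

The proof is in Appendix C. Fix $d,\bar\lambda,\bar q$ and keep $\varepsilon$ bounded away from 1. Then (8) gives PoA $1-O(1/(\sigma I))$. If $S=\Omega(I)$ and $\delta=O(I^{-2})$, then (9) gives PoA $1-O(1/I^2)$, even when $\sigma$ stays bounded. In that case prices also converge, since (5) and A3 give
$$\mathbb E\|\lambda-\lambda^*\|_2^2\le2R/S+4d\bar\lambda^2\delta=O(1/I^2).$$

When the error is smaller than a prosumer, truthful bidding need not improve on an inefficient bid. Partial moves toward the truth still give a bound.

**Proposition 3** (Small uncertainty). Suppose A1 holds and, given $\omega$, the coordinates of $\xi-\hat\xi$ are independent Laplace variables of scale $\sigma$. In every correlated equilibrium,
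$$L=O(\log I)\ \text{ if }\varepsilon=1,\qquad L=O(I^{1-1/\varepsilon})\ \text{ if }\varepsilon>1.$$
The constants depend only on $d,\bar\lambda,\bar q,\varepsilon$.

The proof is in Appendix D. In particular, any fixed amount of Laplace noise drives the Bayes–Nash PoA to 1.

**Remark:** We do not prove that equilibria exist for the full bid space. Propositions 1 and 2 only require that the truthful bid be available. They therefore also apply to finite type and bid sets containing it, where mixed equilibria exist.

### C. Extensions

We consider two further markets.

In the *nonconvex market*, $Q_i$ is only compact, and $v_i,b_i$ need not be concave. The price is defined as before. By the Shapley–Folkman lemma [19], the total convexified dispatch can be split so that all but $d$ prosumers receive maximizers in (4), and the others receive convex combinations of maximizers. The platform implements these combinations as lotteries, and the operator covers the imbalance.

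In the *indivisible market*, $\xi\in\mathbb Z^d$. Utilities and bids are multi-unit gross substitutes ($M^\natural$-concave) functions on $\{q\in\mathbb Z_+^d:\|q\|\le\bar q\}$, vanishing at 0, with marginal values in $[0,\bar\lambda)$. The auction uses the lowest Walrasian price. We set $c(z)=\bar\lambda\sum_kz_k^+$, so the backup is never used when $\xi\ge0$. Condition (2) now refers to the probability mass function.

**Proposition 4** (Extensions).

(a) In the nonconvex market with $\varepsilon<1$, the bound on $R$ in (8) holds, and $L\le R+2d\bar\lambda\bar q$.

(b) There is an absolute constant $\varepsilon_0>0$ such that the indivisible market satisfies $L\le R\le Cd\bar\lambda\bar q^2/\sigma+2\eta$ whenever $\varepsilon\le\varepsilon_0$.

(c) Suppose that, given $\omega$, the law of $\xi$ is only within total variation distance $\delta_0$ of a law satisfying A2. Then Proposition 2 and parts (a), (b) hold with the extra term $CI\bar\lambda\bar q\delta_0/(1-\varepsilon)$, and with $\delta+\delta_0$ in place of $\delta$.

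The proof is in Appendix E. To apply (c), let the coordinates of $\xi$ be independent given $\omega$, each either normal with variance of order $I$ or binomial $B(I,\frac12)$. Within $4\sqrt{\log I}$ standard deviations of the mean, the log-density has slope $O(\sqrt{\log I/I})$. Continuing it linearly outside this range and renormalizing gives A2 with $\sigma$ of order $\sqrt{I/\log I}$ and $\delta_0=O(I^{-2})$. In the convex and indivisible markets, the equilibrium loss is therefore $O(\sqrt{\log I/I})$. This is the improvement on [12] stated in Section I.

## IV. Bidding Process

Prosumers need not compute an equilibrium. Suppose the market runs for $N$ rounds, with utilities that may change arbitrarily between rounds. Assume A1 and A2 in each round, with the history included in the state.

**Algorithm 1** (run independently by each smart meter, in each round).

1. Read $v_i$ and a proposed bid, formed by any rule the prosumer likes.
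2. Use the bandit algorithm Exp3 to choose between the proposed bid and the truthful bid.
3. Submit the chosen bid, observe the prosumer's own payoff, and update Exp3.

**Proposition 5** (Learning). If $\varepsilon<1$, the expected welfare loss per round is at most
$$\frac{Cd\bar\lambda\bar q^2}{(1-\varepsilon)^2\sigma}+\frac{CI\bar\lambda\bar q}{(1-\varepsilon)\sqrt N}.$$

*Proof.* With two arms and payoffs in $[0,1]$, Exp3 has expected regret $O(\sqrt N)$ against each arm, even when payoffs depend on past play [20, Thm. 3.1]. Here $|\pi_i|\le2\bar\lambda\bar q$. Choose a round uniformly at random and include it in the state. The resulting behavior has $\eta\le CI\bar\lambda\bar q/\sqrt N$, and (8) applies. ∎

Thus the learning error per prosumer decays at a rate independent of $I$ and $d$.

## V. Worst-Case Examples

**Proposition 6** (Tightness). Let $\bar\lambda=\bar q=1$, with independent Laplace errors of scale $\sigma=1/\varepsilon$. There are markets satisfying A1 with the following equilibria.

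(a) For $\varepsilon\le1$ and $I\ge d$: a Bayes–Nash equilibrium with $L=\Omega(d/\sigma)$.

(b) For fixed $\varepsilon$, $I\ge d$ and $S\ge2$: a Bayes–Nash equilibrium with $L=\Omega(d/S)$, where A3 holds with $\delta=0$.

(c) For fixed $1<a<\varepsilon$: a Bayes–Nash equilibrium with $L=\Omega(I^{1-1/a})$.

(d) For fixed $\varepsilon>1$: a coarse equilibrium with $L=\Omega(I)$.

*Proof.* We work with $d=1$. For (a) and (b), take $d$ independent copies and let the other prosumers be idle, meaning $Q_i=\{0\}$.

A *seller* produces any amount $s\in[s_0,1]$ at zero cost. Its bid is a nondecreasing, extended-real offer curve $o(s)$ on $(s_0,1)$. Ties with the operator are resolved in favor of sellers. In (a), (c) and (d) prices are nonnegative, so we may assume $o\ge0$. We use two kinds of states, each with a parameter $p\in(0,1]$.

In state *flat*$(p)$, $c(z)=pz$ and the price is $p$. The seller earns
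$$ps_0+\int_{s_0}^1p\,\mathbf 1\{o(s)\le p\}\,ds.\tag{10}$$

In state *tight*$(p)$, $c(z)=pz^+$. Any other sellers offer only their minimum output at prices up to $p$. The forecast is chosen so that the load $D$ left after their output is centered Laplace. Put $T(s)=\Pr[D>s]=\frac12e^{-\varepsilon s}$ for $s\ge0$, and let $y$ be the quantity offered at price $p$. Almost surely, the seller's revenue is 0 if $D<s_0$, is $D\,o(D)$ if $s_0<D<y$, and is $py$ if $D>y$. Since $(sT)'=(1-\varepsilon s)T$, its expected revenue is
$$ps_0T(s_0)+\int_{s_0}^1T(s)\big[p-\varepsilon s(p-o(s))\big]\mathbf 1\{o(s)\le p\}\,ds.\tag{11}$$
So deviations can be checked separately for each $s$. Below, state probabilities are proportional to the stated weights, and each prosumer observes only its own type.

(a) Take one seller with $s_0=\frac12$. Give tight$(1)$ weight 1 and flat$(\frac12)$ weight $\nu=\varepsilon T(1)/2$. Lowering an offer from 1 to at most $\frac12$ gains $\nu/2$ in (10) and loses at least $\varepsilon T(1)/4=\nu/2$ in (11). No other change gains anything. So $o\equiv1$ is optimal. The flat state has probability $\Omega(\varepsilon)$ and loses welfare $\frac14$.

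(b) Take one seller with $s_0=0$, let $c^*(\lambda)=S\lambda^2/2$ on $[-1,1]$, and let $D=-\xi$ be centered. Then A3 holds. Selling $s$ gives the price $(D-s)/S$, clipped to $[-1,1]$. The offer $o(s)=s/S$ sells $\min\{D^+/2,1\}$, which maximizes revenue for every $D$. For $D\in[0,1]$, the welfare loss is $D^2/(8S)$.

(c) Fix $s_0\in(a/\varepsilon,1)$ and put $p_0=I^{-1/a}$. Use the following states.

- For each $i$, with weight 1: prosumer $i$ is a seller, the others are idle, and the state is tight$(1)$.
- With weight density $ap^{-a-1}$ on $[p_0,1)$: all are sellers and the state is tight$(p)$.
- With weight $\nu=T(1)\frac{\varepsilon s_0-a}{a-1}(I-I^{1/a})$: all are sellers and the state is flat$(p_0)$.

Let every seller offer $o\equiv1$. For a given seller, the tight states with parameter at least $p\in[p_0,1]$ have total weight $p^{-a}$. By (11), an offer $o\in[p_0,1]$ for unit $s$ earns from these states
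$$T(s)\Big[1-\frac{\varepsilon s-a}{a-1}\big(o^{1-a}-1\big)\Big].$$
This is largest at $o=1$. An offer below $p_0$ earns less from these states than the offer $p_0$, and an offer above 1 earns nothing. The flat state adds $\nu p_0$ when $o\le p_0$. Since $p_0^{1-a}-1=p_0(I-I^{1/a})$, this does not exceed what such an offer gives up. So the profile is an equilibrium. The total weight is $2I-1+\nu$, so the flat state has probability $\Omega(1)$. It loses $I(1-s_0)p_0$.

(d) Choose $s_0,p\in(0,1)$ with $\chi:=\varepsilon s_0(1-p)-1>0$. All prosumers are sellers, and there are three states.

- Tight$(1)$ with weight 1, where all withhold ($o\equiv\infty$).
- Flat$(p)$ with weight $1/p$, where all bid truthfully.
- Flat$(p)$ with weight $\chi T(1)/p$, where all withhold.

Under these bids, each unit $s>s_0$ has weighted earnings 1. A fixed offer above $p$ earns at most $T(s)\le1$. A fixed offer at most $p$ earns at most $-\chi T(1)+1+\chi T(1)=1$. So this is a coarse equilibrium. The third state has constant probability and loses $I(1-s_0)p$. ∎

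## VI. Conclusion

Forecast errors limit market power far more strongly than earlier bounds indicated. Once their scale exceeds the size of one prosumer, the total loss in every equilibrium is bounded independently of the number of prosumers, and with elastic demand it tends to zero. Below that scale the worst loss grows polynomially, with the exponent determined above.

The analysis assumes private values, a price cap, and uncertainty in every commodity. It does not cover collusion sustained by future punishment. The exact behavior at $\varepsilon=1$ also remains open.

## Appendix

### A. Three Lemmas

Fix a state $\omega$ and a prosumer $i$. In this part, expectations are conditional on $\omega$, and $\varepsilon>0$ is arbitrary. Put $F=c^*+\sum_{j\ne i}h_j$. For a finite convex function $f$, define
$$V_f(\xi)=\min_\lambda\{F(\lambda)+f(\lambda)+\lambda\cdot\xi\}.$$
This function is concave and Lipschitz, and the minimizers are its supergradients. So for almost every $\xi$ there is a unique minimizer $\lambda_f=\nabla V_f(\xi)\in\Lambda$. Let $\mu_f$ be its law, and write $\mu_f(k)=\mathbb E\,k(\lambda_f)$. Define
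$$U(f)=\mu_f(f),\qquad M(f)=\mathbb E[V_f-V_0].$$
A truthful prosumer with $g_i=f$ earns $U(f)$ in our market. It would earn $M(f)$ under Vickrey–Clarke–Groves payments.

Suppose $f$ and $f+k$ are finite and convex. Then $t\mapsto M(f+tk)$ is concave and Lipschitz on $[0,1]$, with supergradient $\mu_{f+tk}(k)$. Hence
$$M(f+k)-M(f)=\int_0^1\mu_{f+tk}(k)\,dt\le\mu_f(k).\tag{A.1}$$
By almost sure uniqueness of the minimizer, Danskin's theorem and dominated convergence, $s\mapsto M(sf)$ has derivative $U(f)$ at $s=1$.

Say that a finite convex function has *slope at most $m$* if all its subgradients have norm at most $m$. Both $g_i$ and $h_i$ have slope at most $\bar q$.

**Lemma 1.** If $k$ is convex with slope at most $m$, then $\mu_{f+k}\ge e^{-m/\sigma}\mu_f$ as measures.

*Proof.* Write $H=F+f$. First suppose instead that $H$ is smooth and strongly convex on $\mathbb R^d$, and that $k$ is smooth. The minimizer solves $\xi=-\nabla H(\lambda)$, so it has density
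$$\rho(-\nabla H(\lambda))\det\nabla^2H(\lambda).$$
Adding $k$ cannot decrease the determinant. By (2), it multiplies the first factor by at least $e^{-m/\sigma}$.

In general, put $H^{(n)}(\lambda)=\min_u\{H(u)+n\|\lambda-u\|_2^2\}$, which is convex with Lipschitz gradient. Mollify $H^{(n)}$ and $k$ with a symmetric kernel, changing each by at most $1/n$, and add $\|\lambda\|_2^2/n$ to the former. The smooth case applies to the resulting functions $H_n,k_n$.

Fix $\xi$ for which $\lambda_{f+k}$ is unique. Let $\lambda_n$ minimize $H_n(\lambda)+k_n(\lambda)+\lambda\cdot\xi$, and let $u_n\in\Lambda$ attain $H^{(n)}(\lambda_n)$. Since $H^{(n)}\le H$,
$$H(u_n)+n\|\lambda_n-u_n\|_2^2+k(\lambda_n)+\lambda_n\cdot\xi\le V_{f+k}(\xi)+o(1).$$
As $k$ is Lipschitz, $\lambda_n-u_n\to0$ and $(u_n)$ is a minimizing sequence for $V_{f+k}(\xi)$. Compactness and lower semicontinuity give $\lambda_n\to\lambda_{f+k}$. The same holds without $k$. So both laws converge weakly, and the inequality passes to the limit. ∎

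The next lemma is the source of the threshold $\varepsilon=1$.

**Lemma 2.** If $f_0\le f_1$ are convex with slope at most $\bar q$, then
$$U(f_1)-U(f_0)\ge(1-\varepsilon)[M(f_1)-M(f_0)].$$

*Proof.* Put $f_t=(1-t)f_0+tf_1$. By (A.1),
$$\Delta(s):=M(sf_1)-M(sf_0)=s\int_0^1\mu_{sf_t}(f_1-f_0)\,dt.$$
For $s>1$, Lemma 1 with $k=(s-1)f_t$ gives $\Delta(s)\ge se^{-\varepsilon(s-1)}\Delta(1)$. Take right derivatives at $s=1$. ∎

Now drop the index $i$, and let $(q,\lambda)$ be the outcome under the submitted bid $b$. For the analysis, add a constant to $b$ and $h$ so that $\mathbb Eb(q)=\mathbb Ev(q)$. By (4), the prosumer's expected payoff is then $U(h)$. Define
$$x=\mathbb Eq,\qquad\ell(\lambda')=\mathbb Ev(q)-\lambda'\cdot x.$$
Averaging the inequalities that define $g$ and $h$ gives $\ell\le g$ and $\ell\le h$. Put
$$r=\mu_h(g-h),\qquad\gamma=\mu_h(h-\ell)=-\mathbb E[(q-x)\cdot\lambda].$$
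Both are nonnegative, and $r$ is this prosumer's lost opportunity. Finally, let
$$A(f)=M(f)-M(\ell),\qquad\alpha=\int_0^1e^{-2\varepsilon t}dt,\qquad\beta=\int_0^1e^{2\varepsilon t}dt.$$

**Lemma 3.** We have $A(h)\le\beta\gamma$. If $f\ge\ell$ is convex with slope at most $\bar q$, then
$$U(f)-U(h)\ge(1-\varepsilon)A(f)-(1+\varepsilon\beta)\gamma,\tag{A.2}$$
$$A(f)\ge\alpha^2\mu_h(f-\ell)-(1-\alpha)\beta\gamma.\tag{A.3}$$

*Proof.* The functions $\hat f=f-\ell$ and $\hat h=h-\ell$ are nonnegative and convex, with slope at most $2\bar q$. Lemma 1 gives $\mu_{\ell+t\hat h}\le e^{2\varepsilon(1-t)}\mu_h$. So (A.1) gives $A(h)\le\beta\gamma$.

The function $Z=V_h-V_\ell$ is nonnegative, bounded and Lipschitz. By (2), $\mathbb EZ(\xi-tx)\le e^{\varepsilon t}\mathbb EZ(\xi)$ for $t\ge0$. Differentiating at $t=0$ yields
$$\mu_h(\ell)-\mu_\ell(\ell)=-x\cdot\mathbb E\nabla Z\le\varepsilon A(h).$$
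Thus $U(h)-U(\ell)\le\gamma+\varepsilon\beta\gamma$. Lemma 2 gives $U(f)-U(\ell)\ge(1-\varepsilon)A(f)$. Subtracting proves (A.2).

Next, (A.1) and Lemma 1 give
$$A(f)\ge\alpha\mu_\ell(\hat f),\qquad A(h)\ge\alpha\mu_\ell(\hat h),\qquad M(h+\hat f)-M(h)\ge\alpha\mu_h(\hat f).$$
Using also the inequality in (A.1),
$$A(h)+\alpha\mu_h(\hat f)\le M(\ell+\hat h+\hat f)-M(\ell)\le\mu_\ell(\hat h+\hat f)\le\frac{A(h)+A(f)}\alpha.$$
Multiplying by $\alpha$ and using $A(h)\le\beta\gamma$ proves (A.3). ∎

### B. Proof of Proposition 1

Apply Lemma 3 with $f=g$, for which $\mu_h(g-\ell)=r+\gamma$. Since $\varepsilon<1$,
$$U(g)-U(h)\ge(1-\varepsilon)\alpha^2r-\big[1-(1-\varepsilon)\alpha^2+\beta\big(\varepsilon+(1-\varepsilon)(1-\alpha)\big)\big]\gamma.$$
We have $\alpha\ge1-\varepsilon$ and $\alpha^2\ge(1-e^{-2})^2/4>1/6$. Convexity of $\beta$ in $\varepsilon$ gives $\beta\le1+2.2\varepsilon$. So the bracket is at most $3\varepsilon+\varepsilon(1+2.2\varepsilon)(2-\varepsilon)\le7\varepsilon$, and
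$$U(g)-U(h)\ge\frac{1-\varepsilon}6\,r-7\varepsilon\gamma.\tag{B.1}$$
The left side is the prosumer's gain from bidding truthfully, under any tie-breaking rule.

Let primes denote an independent copy of the outcome given $\omega$. Since $\partial c$ is monotone, $(z-z')\cdot(\lambda-\lambda')\ge0$. Using $\sum_iq_i=\xi+z$,
$$\sum_i\gamma_i=\tfrac12\mathbb E[(\xi+z-\xi'-z')\cdot(\lambda'-\lambda)\mid\omega]\le-\mathbb E[(\xi-\hat\xi)\cdot\lambda\mid\omega].\tag{B.2}$$
Summing (B.1) over $i$ and averaging over $\omega$ gives $\eta\ge\frac{1-\varepsilon}6R-7\varepsilon\Gamma$, which is (6).

Finally, evaluate (3) at the market price and use (5):
$$\mathbb EW(\xi+K(\xi-\hat\xi))\le\mathbb E[G(\lambda)+\lambda\cdot\xi]-K\Gamma=\mathbb E[\mathrm{SW}]+R-K\Gamma.$$
In a coarse equilibrium $R\le K\Gamma$, which proves (7). ∎

### C. Proof of Proposition 2

We apply (6) after revealing most of the error to the analyst. Put $\tau=2\bar q/(1-\varepsilon)$. Let $\zeta$ have independent Laplace coordinates of scale $\tau$, independent of everything else, and add $y=\xi+\zeta$ to the state. This changes neither $R$ nor $\eta$.

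Given $(\omega,y)$, the density of $\xi$ is proportional to $\rho(\xi)e^{-\|y-\xi\|/\tau}$. So A2 holds with $\varepsilon'=(1+\varepsilon)/2$. Let $\xi'$ be an independent copy of $\xi$ given $(\omega,y)$. Then (6) becomes
$$R\le K'\Gamma'+\frac{12\eta}{1-\varepsilon},\qquad K'=\frac{42(1+\varepsilon)}{1-\varepsilon},\qquad\Gamma'=\mathbb E[\lambda\cdot(\xi'-\xi)].\tag{C.1}$$
Both $y-\xi$ and $y-\xi'$ have the law of $\zeta$. Hence
$$\mathbb E\|\xi-\xi'\|\le2d\tau,\qquad\mathbb E\|\xi-\xi'\|_2^2\le8d\tau^2.\tag{C.2}$$

**Part I: proof of (8).** If $\varepsilon>1/5$, then $\Gamma'\le2d\bar\lambda\tau\le20d\bar\lambda\bar q^2/((1-\varepsilon)\sigma)$, and (8) follows.

If $\varepsilon\le1/5$, then $\tau\le\sigma/2$. Since $\mathbb E[\lambda\cdot\zeta]=0$,
$$\Gamma'=\mathbb E\big[\lambda\cdot\mathbb E[\xi-y\mid\omega,y]\big].$$
Condition also on all coordinates of $\xi$ except the $k$th. Then $t=\xi_k-y_k$ has density proportional to $\phi(t)e^{-|t|/\tau}$, where $e^{-|t|/\sigma}\le\phi(t)\le e^{|t|/\sigma}$. Pairing $t$ with $-t$ bounds the absolute value of its mean by
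$$\frac{\int_0^\infty t\sinh(t/\sigma)e^{-t/\tau}dt}{\int_0^\infty e^{-t/\sigma-t/\tau}dt}\le\frac{C\tau^2}\sigma.\tag{C.3}$$
Here we used $\sinh u\le ue^u$ and $\tau\le\sigma/2$. Thus $\Gamma'\le Cd\bar\lambda\tau^2/\sigma$, and (8) follows again.

**Part II: proof of (9).** Put $u=\xi'-\xi$ and $B(w)=W(\xi)+\lambda^*\cdot w-W(\xi+w)$. Always $B(w)\le2\bar\lambda\|w\|$. On the event in A3, (3) gives $B(w)\le\|w\|_2^2/(2S)$.

By (3) and (5),
$$2K'\Gamma'\le R+\mathbb E[W(\xi)-W(\xi-2K'u)].$$
Since $\mathbb EW(\xi')=\mathbb EW(\xi)$, the last expectation equals $\mathbb E[B(-2K'u)+2K'B(u)]$. Combining this with (C.1),
$$R\le\mathbb E[B(-2K'u)+2K'B(u)]+\frac{24\eta}{1-\varepsilon}.$$
By (C.2), the event in A3 contributes at most $CK'^2d\tau^2/S$ to the expectation. By Cauchy–Schwarz, its complement contributes at most $CK'\bar\lambda d\tau\sqrt\delta$. This proves (9). ∎

### D. Proof of Proposition 3

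Use the notation and normalization of Appendix A. Extend the bid to all of $Q$ by
$$\tilde b(q')=\min_{\lambda'\in\Lambda}\{h(\lambda')+\lambda'\cdot q'\}.$$
This function is concave and $\bar\lambda$-Lipschitz. By (4), it equals $b$ at every dispatched trade. For $\theta\in[0,1]$, consider the deviation
$$v^\theta=(1-\theta)\tilde b+\theta v\ \text{ on }Q,\qquad g^\theta(\lambda')=\max_{q'\in Q}\{v^\theta(q')-\lambda'\cdot q'\}.$$
Apart from an irrelevant additive constant, it depends only on $(Q,v,b)$. Since $\mathbb Ev^\theta(q)=\mathbb Ev(q)$, we have $g^\theta\ge\ell$.

Let $q^\theta$ be the dispatch under this deviation. The true expected payoff is
$$U(g^\theta)+(1-\theta)\,\mathbb E(v-\tilde b)(q^\theta).$$
By duality, $V_{g^\theta}(\xi)=\max_{q'\in Q}\{v^\theta(q')+V_0(\xi-q')\}$, and $q^\theta$ attains the maximum. So $A(g^\theta)$ is convex in $\theta$, with subgradient $\mathbb E(v-\tilde b)(q^\theta)$. It is Lipschitz because $|v-\tilde b|\le4\bar\lambda\bar q$ on $Q$.

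Let $\Phi(\theta)$ be the sum of $A(g^\theta)$ over prosumers, averaged over states. The equilibrium condition, (A.2) and (B.2) give, for almost every $\theta$,
$$(1-\theta)\Phi'(\theta)\le(\varepsilon-1)\Phi(\theta)+(1+\varepsilon\beta)\Gamma.$$
Also $g^0\le h$ on $\Lambda$, so $\Phi(0)\le\beta\Gamma$. Integrating the derivative of $(1-\theta)^{\varepsilon-1}\Phi(\theta)$ yields
$$\Phi(1-t)\le t^{1-\varepsilon}\,\Gamma\Big[\beta+(1+\varepsilon\beta)\int_t^1u^{\varepsilon-2}du\Big].\tag{D.1}$$

At a realized price $\lambda$, the function $\tilde b(q')-\lambda\cdot q'$ equals $h(\lambda)$ at the dispatch and varies by at most $4\bar\lambda\bar q$ on $Q$. Evaluating $v^{1-t}$ at the true demand therefore gives
$$g^{1-t}(\lambda)\ge(1-t)g(\lambda)+t\big(h(\lambda)-4\bar\lambda\bar q\big).$$
So $\mu_h(g^{1-t}-\ell)\ge(1-t)r-4t\bar\lambda\bar q$. Summing (A.3),
$$(1-t)R\le4tI\bar\lambda\bar q+\alpha^{-2}\big[\Phi(1-t)+\beta\Gamma\big].$$
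For Laplace errors, $\Gamma\le\bar\lambda\,\mathbb E\|\xi-\hat\xi\|=d\bar\lambda\sigma$. Take $t=\frac12I^{-1/\varepsilon}$ and use (D.1) and $L\le R$. ∎

### E. Proof of Proposition 4

**(a)** Inequality (B.1) uses only the definition of the price and the fact that each dispatched trade maximizes $b_i(q)-\lambda\cdot q$. It remains valid when expectations include the lotteries. The lotteries preserve the mean of the total dispatch given $(\omega,\xi)$, so (B.2) holds with the convexified $z$. Hence (6) holds, and so does the bound on $R$ in (8).

As in (5), $R=\mathbb E[G(\lambda)+\lambda\cdot\xi-\sum_iv_i(q_i)+c(z)]$. The realized remainder differs from $z$ by at most $2d\bar q$, which costs at most $2d\bar\lambda\bar q$. Weak duality gives $L\le R+2d\bar\lambda\bar q$.

**(b)** We use the following facts about gross substitutes markets [21], [22]. At every integer supply, Walrasian prices exist and are the minimizers of the dual objective. The lowest one has coordinates $V(\xi+e_k)-V(\xi)$, where $V$ is the maximal declared welfare. Let $\mu_f$ now denote the law of the lowest minimizer.

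Lemma 1 has a direct lattice version. Suppose $k$ has at each price $p$ an integer subgradient $w_p$ with $\|w_p\|\le m$. If $p$ is the lowest minimizer for $f$ at supply $\xi$, then it is the lowest minimizer for $f+k$ at supply $\xi-w_p$. Indeed, the new objective is the old one plus $k(\lambda)-w_p\cdot\lambda$, and both summands are minimized at $p$. Summing (2) over these $\xi$ gives $\mu_{f+k}(\{p\})\ge e^{-m/\sigma}\mu_f(\{p\})$.

Fix a feasible integer bundle $x$, and put
$$\ell(\lambda)=-\lambda\cdot x,\qquad\hat g=g-v(x)-\ell\ge0,\qquad\hat h=h-b(x)-\ell\ge0.$$
The lattice lemma applies to $\hat g$ and $\hat h$ with $m=2\bar q$. All markets below are gross substitutes markets with shifted supply. Adding a function to an objective cannot increase that function's value at the minimizer. Therefore
$$e^{-2\varepsilon}\mu_h(\hat g+\hat h)\le\mu_{\ell+\hat g+\hat h}(\hat g+\hat h)\le\mu_\ell(\hat g+\hat h)\le e^{2\varepsilon}\big[\mu_g(\hat g)+\mu_h(\hat h)\big].\tag{E.1}$$

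Put $Z=V_{\ell+\hat g}-V_\ell$, so that $0\le Z\le\hat g(\lambda_\ell)$. The $k$th coordinate of $\lambda_g-\lambda_\ell$ is $Z(\xi+e_k)-Z(\xi)$. By (2),
$$|\mu_g(\ell)-\mu_\ell(\ell)|\le\bar q(e^{1/\sigma}-1)\mu_\ell(\hat g).$$
The same holds with $h$ in place of $g$. Combine these two bounds with (E.1) and $\mu_\ell\le e^{2\varepsilon}\mu_h$. For $\varepsilon\le1$ and an absolute constant $C_0\ge1$, we get
$$\mu_g(g)-\mu_h(g)\ge-C_0\varepsilon\,\mu_h(\hat g+\hat h).$$

Now average over $x$, drawn from the law of the prosumer's dispatch. The last expectation becomes $r+2\gamma$. So truthful bidding gains at least $(1-C_0\varepsilon)r-2C_0\varepsilon\gamma$. By (B.2), $R\le2\Gamma+2\eta$ whenever $\varepsilon\le1/(2C_0)$.

Take $\varepsilon_0=1/(8C_0)$ and $\tau=4C_0\bar q$. Enlarge the state as in Appendix C, with $\Pr[\zeta_k=t]\propto e^{-|t|/\tau}$ on the integers. The new ratio is at most $3/(8C_0)$, and $\tau\le\sigma/2$. Estimate (C.3) holds with sums in place of integrals, so $\Gamma'\le Cd\bar\lambda\bar q^2/\sigma$. This proves (b).

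**(c)** Both $|\pi_i|$ and $|g_i(\lambda)|$ are at most $2\bar\lambda\bar q$. Replacing the law of $\xi$ by the nearby law therefore changes $R$ and $\eta$ by at most $CI\bar\lambda\bar q\delta_0$. It changes the probability in A3 by at most $\delta_0$. Apply the bounds on $R$ under the nearby law. The comparisons between $L$ and $R$ hold for every law of $\xi$. ∎
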